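\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\me}{\widetilde\alpha}
\newcommand{\tO}{\widetilde\Omega}

\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{quest}[subsection]{Question}

\title[A connectedness principle for minimal exponents]{A connectedness principle for minimal exponents of projective hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

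\begin{document}

\begin{abstract}
Let $X\subset\PP^n$ be a hypersurface of degree $d\ge 3$ with arbitrary singularities. We prove that the locus where the minimal exponent of $X$ is at most $(n+1)/d$ has at most two connected components, except for one explicit family of cubics where it consists of three points. When the locus is disconnected, the minimal exponent of $X$ equals $(n+1)/d$, and the components lie at the two ends of a torus action preserving $X$.

In particular, this gives the sharp form of the Koll\'ar--Shokurov connectedness principle for higher rational singularities of hypersurfaces of Calabi--Yau type.
\end{abstract}

\maketitle

\section{\bf Introduction}

The ground field is $\C$ throughout, and the empty set counts as connected.

A projective hypersurface has little room for very singular points in different places. A binary form of degree $d$, for instance, has at most two roots of multiplicity $\ge d/2$. If it has two, then it is $x_0^{d/2}x_1^{d/2}$ in suitable coordinates, and the roots are the fixed points of a one-parameter group preserving the form. For a hypersurface $X\subset \PP^n$ of degree $d\ge n+2$, the corresponding statement concerns the non-klt locus of the pair $(\PP^n,cX)$. By the connectedness principle of Shokurov \cite{Sh} and Koll\'ar \cite[Theorem 17.4]{K+}, this locus is connected when $c<(n+1)/d$. When $c=(n+1)/d$ it has at most two connected components, and if it has two then the pair is log canonical; see \cite{KK}, \cite[Proposition 4.37]{Ko} and \cite[Theorem 6.3]{Am}.

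In the Fano range $d\le n$ the number $(n+1)/d$ exceeds $1$, and the non-klt locus at this coefficient is all of $X$. The invariant that continues the log canonical threshold beyond $1$ is Saito's \emph{minimal exponent} $\me_x(X)$ \cite{Sa3}. The log canonical threshold at $x$ is $\min\{\me_x(X),1\}$. A reduced $X$ is $k$-Du Bois at $x$ if and only if $\me_x(X)\ge k+1$ \cite{JKSY}\cite{MOPW}, and it is $k$-rational at $x$ if and only if $\me_x(X)>k+1$ \cite{FL}\cite{MP3}. We write $\me(X)=\min_x\me_x(X)$ and study the closed set
$$
Z(X):=\Big\{x\in X \;\Big|\; \me_x(X)\le \frac{n+1}{d}\Big\}.
$$

This set controls degenerations of hypersurfaces. Park \cite[Theorem A]{Pa} proved that for $d\ge3$, $X$ is GIT stable if $Z(X)$ is empty, and semistable if $\me(X)\ge (n+1)/d$. If $n+1=(k+1)d$ for an integer $k$, then $X$ is said to be of \emph{Calabi--Yau type}; cubic fourfolds and cubic sevenfolds are examples. In this case $Z(X)$ is the non-$k$-rational locus. Assuming that $X$ is $k$-Du Bois, Park showed that $Z(X)$ is a union of \emph{liminal centres} with many of the properties of log canonical centres \cite[Theorem E]{Pa}; see also Schnell and Yang \cite{SY}. He proved that $Z(X)$ is connected if a certain Hodge structure attached to $X$, its core, has weight $\le n-3$ \cite[Theorem H]{Pa}. This leaves open the case of weight $n-2$, as well as all hypersurfaces that are not $k$-Du Bois. One is led to ask:

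\begin{quest}\label{q-main}
How many connected components can $Z(X)$ have, and for which hypersurfaces is it disconnected?
\end{quest}

We answer this in every dimension and degree, with no assumption on the singularities: $X$ may be reducible or non-reduced. For $d\le 2$ the set $Z(X)$ is empty or a linear subspace, so we assume $d\ge 3$.

To state the answer we need a definition. A \emph{weight system} for a form $f$ consists of homogeneous coordinates $x_0,\dots,x_n$ and rational weights $w_0,\dots,w_n$, not all zero, such that $\sum w_i=0$ and every monomial of $f$ has weight zero. After clearing denominators, this is a non-trivial one-parameter subgroup of $\mathrm{SL}_{n+1}$ fixing $f$. We denote by $P_+$ (resp.\ $P_-$) the linear subspace of $\PP^n$ on which all coordinates vanish except those of largest (resp.\ smallest) weight.

\bigskip

{\bf The disconnected case.}
Here is our main result.

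\begin{thm}\label{t-main}
Let $X=\{f=0\}\subset\PP^n$ be a hypersurface of degree $d\ge 3$ such that $Z(X)$ is not connected. Then:
\begin{enumerate}
\item $Z(X)$ has exactly two connected components, unless $d=3$ and
$$
f=x_0x_1x_2+g(x_3,\dots,x_n)
$$
in suitable coordinates, in which case $Z(X)$ consists of three points;

\item $\me(X)=(n+1)/d$;

\item $f$ has a weight system such that
$$
Z(X)=P_+\sqcup (P_-\cap \Sing X).
$$
\end{enumerate}
Conversely, if a form $f$ of degree $d\ge3$ has a weight system with $Z(X)\subseteq P_+\cup P_-$, then $Z(X)$ is not connected.
\end{thm}

The following examples, all computed with the Thom--Sebastiani formula \ref{ss-me}(2), show that the statement is sharp. If $d=2a\ge 4$ and
$$
f=x_0^ax_1^a+x_2^d+\dots+x_n^d,
$$
then $Z(X)$ consists of two points. If $4\le d\le n+1$ and
$$
f=x_0(x_1^{d-1}+\dots+x_{d-1}^{d-1})+x_d^d+\dots+x_n^d,
$$
then $Z(X)$ is the disjoint union of a point and a Fermat hypersurface in $P_-=\PP^{d-2}$, so the second component need not be linear. For the cubic
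$$
x_0x_1x_2+x_3^3+\dots+x_n^3
$$
the set $Z(X)$ consists of three points, and adding $x_2^3$ removes one of them. So the classical bound of two components fails for cubics in every $\PP^n$ with $n\ge 2$.

The earlier results in this direction that we know of are as follows.
\begin{itemize}
\item For $d\ge n+2$, and for $d=n+1$ with $X$ normal, parts (1) and (2) follow from the classical theorems quoted above.

\item For $k$-Du Bois hypersurfaces of Calabi--Yau type, Park \cite[Theorem H]{Pa} expresses the number of components in terms of a Hodge number of $X$ and gives the criterion recalled above.

\item For hypersurfaces of Calabi--Yau type with isolated singularities, a result of Olano \cite[Corollary D]{Ol} implies that $Z(X)$ has at most $n+1$ points.

\item Cubic fourfolds with two and with three components appear in Laza's classification of semistable cubic fourfolds \cite{La}.
\end{itemize}

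\bigskip

{\bf Criteria for connectedness.}
Below the value $(n+1)/d$, or when there is no torus action, only one component can occur.

\begin{thm}\label{t-connected}
Let $X=\{f=0\}\subset\PP^n$ be a hypersurface of degree $d\ge 3$.
\begin{enumerate}
\item For each integer $j\le n$, the set $\{x\in X\mid \me_x(X)\le j/d\}$ is connected.

\item If $\me(X)<(n+1)/d$, then $Z(X)$ is connected.

\item If the stabiliser of $f$ in $\mathrm{SL}_{n+1}$ contains no non-trivial torus, for example if $X$ is GIT stable, then $Z(X)$ is connected.
\end{enumerate}
\end{thm}

Part (1) needs only a vanishing theorem of the kind proved by Musta\c t\u a and Popa \cite[\S25]{MP1}. Parts (2) and (3) rest on Theorem \ref{t-main}. In terms of higher singularities we obtain:

\begin{cor}\label{c-k-rational}
Let $X\subset \PP^n$ be a reduced hypersurface of degree $d\ge 3$, and let $k\ge 0$ satisfy $(k+1)d\le n+1$. Assume that the non-$k$-rational locus of $X$ is not connected. Then $(k+1)d=n+1$, $X$ is $k$-Du Bois, and $\Gm$ acts non-trivially on $X$. The locus has two connected components, except for the cubics of Theorem \ref{t-main}(1).
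\end{cor}

\begin{cor}\label{c-isolated}
Let $X\subset\PP^n$ be a hypersurface of degree $d\ge 3$ with isolated singularities, other than the cubics of Theorem \ref{t-main}(1). Then at most two points of $X$ satisfy $\me_x(X)\le (n+1)/d$. If the inequality is strict at one point, then it holds at no other point.
\end{cor}

Unlike the classical principle, these results do not extend to all Fano ambient spaces. The cubic surface $X$ with four nodes is a hyperplane section of a smooth cubic threefold $Y$. Each node has minimal exponent $3/2$, although $-(K_Y+\frac32X)$ is ample.

We briefly describe the proof. In the classical setting one runs a minimal model program to find a $\PP^1$-fibration linking the two components. Our $X$ may have terminal singularities, so there are no log canonical places to work with. We use instead the hard Lefschetz theorem for the intersection cohomology of $X$. It shows that every locally constant function on $Z(X)$ is, up to a constant, the eigenvalue function of a linear vector field annihilating $f$ (Theorem \ref{t-field}). The resulting torus action on $\PP^n\setminus X$ gives part (2) of Theorem \ref{t-main}, by strictness of morphisms of mixed Hodge structures. The other parts follow from the convex geometry of the weights. Describing cohomology by rational forms goes back to Griffiths \cite{Gr}, and for isolated singularities a related link between defects of linear systems and Jacobian syzygies is due to Dimca \cite{Di}.

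\bigskip

{\bf Plan of the paper.}
Section 2 lists the facts we use about minimal exponents and Hodge modules. In Section 3 we construct the vector fields and prove Theorem \ref{t-main}(2). In Section 4 we locate and count the components, and complete the proofs.

\section{\bf Preliminaries}

We write $\PP=\PP^n$, where $n\ge 1$, and $\Omega^j=\Omega^j_\PP$, $\omega=\Omega^n$. A coherent sheaf on $\PP$ is \emph{acyclic} if its cohomology vanishes in positive degrees.

\subsection{Hypersurfaces and linear vector fields}\label{ss-fields}
A \emph{hypersurface} $X\subset \PP$ is the divisor of a non-zero form $f$. Its singular locus $\Sing X$ is the zero set of the partial derivatives of $f$, so it includes the multiple components.

A \emph{linear vector field} is a derivation $\xi=\sum \ell_i\,\partial/\partial x_i$ where the $\ell_i$ are linear forms. It acts on the space of linear forms, and $\tr\xi$ is the trace of this action. It induces a vector field $\bar\xi$ on $\PP$, which is zero exactly when $\xi$ is a multiple of the Euler field $E=\sum x_i\,\partial/\partial x_i$.

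We say that $\xi$ has \emph{eigenvalue} $\lambda\in\C$ along a closed subscheme $T\subseteq\PP$ if $\xi(\ell)-\lambda\ell$ vanishes on $T$ for every linear form $\ell$. If $\xi$ has an eigenvalue along each connected component of the subscheme defined by an ideal sheaf $I$, then $\bar\xi\in H^0(T_\PP\otimes I)$, by the Euler sequence.

We will also use weight systems with weights in $\Q^e$, defined by the same conditions as in the introduction. A point of $\PP$ is \emph{fixed} by a weight system if all its non-zero coordinates have the same weight. The fixed points form a disjoint union of linear subspaces, one for each weight that occurs.

\begin{lem}\label{l-weights}
Let $\xi$ be a linear vector field with $\tr\xi=0$ and $\xi(f)=0$. Choose coordinates $x_i$ that are generalised eigenvectors of $\xi$, with eigenvalues $c_i$. Let $\phi\colon\C\to\Q^e$ be $\Q$-linear and put $w_i=\phi(c_i)$. Then:
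\begin{enumerate}
\item $\sum w_i=0$ and every monomial of $f$ has weight zero;
\item if $\xi$ has eigenvalue $\lambda$ along a closed subscheme $T$, then each $x_i$ with $w_i\neq\phi(\lambda)$ vanishes on $T$.
\end{enumerate}
\end{lem}
\begin{proof}
The monomial $\prod x_i^{m_i}$ is a generalised eigenvector of $\xi$ with eigenvalue $\sum m_ic_i$. So $\xi(f)=0$ forces $\sum m_ic_i=0$ for each monomial of $f$. Also $\sum c_i=\tr\xi=0$. Applying $\phi$ gives (1). If $w_i\ne\phi(\lambda)$, then $c_i\neq \lambda$, hence $x_i=\xi(\ell)-\lambda\ell$ for some linear form $\ell$. This gives (2).
\end{proof}

\subsection{Minimal exponents}\label{ss-me}
Let $h\ne0$ be a regular function on a smooth variety, vanishing at a point $x$. The local Bernstein--Sato polynomial $b_{h,x}(s)$ is the minimal polynomial of $s$ acting on the stalk at $x$ of $\cD[s]h^s/\cD[s]h^{s+1}$. The minimal exponent $\me_x(h)$ is the negative of the largest root of $b_{h,x}(s)/(s+1)$, and is $\infty$ if there is no root. We need the following properties.

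\begin{enumerate}
\item $\me_x(h)$ is positive and lower semicontinuous in $x$, and it is finite exactly when $\{h=0\}$ is singular at $x$. It does not change if we multiply $h$ by a unit or add variables on which $h$ does not depend (see \cite[\S6]{MP2}). Thus $\me_x(X)$ is well-defined, and equals the minimal exponent of $f$ at any point of $\A^{n+1}\setminus\{0\}$ over $x$.

\item (Thom--Sebastiani \cite[Theorem 0.8]{Sa4}.) For functions in separate variables,
$$
\me_{(x,y)}(h_1+h_2)=\me_x(h_1)+\me_y(h_2).
$$
We recall that $\me_0(y^a)=1/a$ for $a\ge 2$, and $\me_0(y_1y_2)=\me_0(y_1y_2y_3)=1$.

\item (\cite[Proposition 2.1]{CDM}.) Let $h\neq0$ be a polynomial of multiplicity $\ge 2$ at the origin. Give the variables weights $a_i\ge 0$, and assume that every monomial of $h$ has weight $\ge D>0$. Then
$$
\me_0(h)\le \frac{1}{D}\sum a_i.
$$
The case where some $a_i$ are zero follows from the case of positive weights by using $a_i+\epsilon$ and letting $\epsilon\to0$.
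\end{enumerate}

The next lemma lets us pass to hypersurfaces of Calabi--Yau type by taking cyclic covers, a reduction also suggested in \cite{Pa}.

\begin{lem}\label{l-add}
Let $X=\{f=0\}\subset\PP^n$ have degree $d\ge 3$, let $r\ge 2$, and let $X'\subset\PP^{n+r}$ be defined by
$$
f'=f(x)+y_1^d+\dots+y_r^d.
$$
Identify $\PP^n$ with $\{y=0\}$. Then:
\begin{enumerate}
\item $X'$ is reduced, $\Sing X'=\Sing X$, and $\me_x(X')=\me_x(X)+r/d$ for $x\in \Sing X$; in particular $Z(X')=Z(X)$;
\item if $\xi'$ is a linear vector field with $\tr\xi'=0$ and $\xi'(f')=0$, then there is a linear vector field $\xi$ in the variables $x$ with $\tr\xi=0$ and $\xi(f)=0$, which has eigenvalue $\lambda$ at each point of $\PP^n$ where $\xi'$ has eigenvalue $\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The partial derivatives show that $\Sing X'=\Sing X$. This set has dimension less than $\dim X'$, so $X'$ is reduced. The formula is \ref{ss-me}(2).

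(2) Write $\xi'(x_i)=a_i(x)+b_i(y)$ and $\xi'(y_j)=c_j(x)+e_j(y)$, and put $\xi=\sum a_i\,\partial/\partial x_i$. Setting $y=0$ in $\xi'(f')=0$ gives $\xi(f)=0$. Setting $x=0$ gives $\sum e_j(y)y_j^{d-1}=0$. Looking at the coefficient of $y_j^d$, we see that $y_j$ does not appear in $e_j$. Hence $\tr\xi=\tr\xi'=0$. The last claim holds because the $b_i$ vanish on $\PP^n$.
\end{proof}

\subsection{Forms on the cone}\label{ss-cone}
Let $\tO^j$ be the sheaf on $\PP$ of $j$-forms on $\A^{n+1}\setminus\{0\}$ that are invariant under scaling. It is a direct sum of copies of $\cO(-j)$. So
\begin{equation}\label{e-sum}
\tO^{n+1-a}\ \text{ is a direct sum of copies of }\ \omega(a).
\end{equation}
Contraction with the Euler field gives exact sequences of vector bundles
\begin{equation}\label{e-euler}
0\to \Omega^j\to \tO^j\overset{\iota_E}{\longrightarrow}\Omega^{j-1}\to 0.
\end{equation}
We denote exterior differentiation by $\nabla$, since $d$ is reserved for the degree. On invariant forms $\nabla\iota_E+\iota_E\nabla=0$.

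\begin{lem}\label{l-koszul}
Let $G$ be a coherent sheaf on $\PP$ such that $\omega\otimes G(j)$ is acyclic for all $j\ge 0$. Then $\Omega^{n-a}\otimes G$ is acyclic for $0\le a\le n$.
\end{lem}
\begin{proof}
Splicing the sequences \eqref{e-euler} gives an exact sequence of vector bundles
$$
0\to\tO^{n+1}\to\tO^n\to\dots\to\tO^{n+1-a}\to\Omega^{n-a}\to 0.
$$
After tensoring with $G$, it is a finite left resolution of $\Omega^{n-a}\otimes G$ by acyclic sheaves, by \eqref{e-sum}.
\end{proof}

\subsection{Hodge modules}\label{ss-hm}
Let $(M,F)$ be the filtered left $\cD$-module underlying a mixed Hodge module on $\PP$. The $F_qM$ are coherent, and zero for $q\ll0$. We index the filtered pieces of the de Rham complex by their last term:
$$
K_q(M)=\big[\,\dots\to\Omega^{n-2}\otimes F_{q-2}M\to\Omega^{n-1}\otimes F_{q-1}M\to\omega\otimes F_qM\,\big],
$$
with $\omega\otimes F_qM$ in degree $0$. The differential is again written $\nabla$. When $M$ underlies a polarisable pure Hodge module, we use two theorems of Saito.

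\begin{enumerate}
\item (Vanishing \cite[Proposition 2.33]{Sa2}.) The complex $K_q(M)/K_{q-1}(M)$ is $\cO$-linear, and
$$
\HH^i\big((K_q(M)/K_{q-1}(M))\otimes\cO(\ell)\big)=0\quad\text{for } i>0,\ \ell>0.
$$

\item (Strictness and hard Lefschetz \cite[Th\'eor\`eme 5.3.1]{Sa1}.) For every $q$, cup product with $c_1(\cO(1))$ is an isomorphism
$$
\HH^{-1}(K_{q+1}(M))\to \HH^1(K_q(M)).
$$
\end{enumerate}

\subsection{Hodge ideals}\label{ss-hi}
Let $X\subset\PP$ be a reduced hypersurface of degree $d$ and let $U=\PP\setminus X$. The sheaf $\cO(*X)$ underlies a mixed Hodge module whose lowest weight piece is $W_n\cO(*X)=\cO$. Put
$$
W=W_{n+1}\cO(*X),\qquad M_X=W/\cO.
$$
Then $M_X$ underlies a polarisable pure Hodge module, namely the intersection complex of $X$ up to a Tate twist. The Hodge filtrations vanish in negative degrees. For $q\ge0$ they define ideal sheaves $I_q\subseteq J_q$ by
$$
F_qW=I_q\otimes\cO((q+1)X),\qquad F_q\cO(*X)=J_q\otimes\cO((q+1)X),
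$$
and there is an exact sequence
\begin{equation}\label{e-W}
0\to\cO\to F_qW\to F_qM_X\to 0.
\end{equation}
The $J_q$ are the Hodge ideals of \cite{MP1}, and the $I_q$ are the weighted Hodge ideals $I_q^{W_1}(X)$ of \cite{Ol}. We use the following facts.

\begin{enumerate}
\item The zero set of $J_q$ is $\{x\in X\mid\me_x(X)<q+1\}$ \cite[Corollary C]{MP2}, and the zero set of $I_q$ is $\{x\in X\mid\me_x(X)\le q+1\}$ \cite{Ol}.

\item $\omega\otimes F_q\cO(*X)\otimes\cO(j)$ is acyclic for all $q$ and all $j\ge 0$ \cite[Theorem 25.3]{MP1}.

\item The natural map $\HH^i(K_q(\cO(*X)))\to H^{n+i}(U,\C)$ is injective, and its image is the piece $F^{n-q}$ of Deligne's Hodge filtration \cite{Sa2}\cite[\S7]{MP1}.
\end{enumerate}

\section{\bf Vector fields from hard Lefschetz}

The aim of this section is the following statement, from which the torus actions in Theorem \ref{t-main} will come.

\begin{thm}\label{t-field}
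Let $X=\{f=0\}\subset\PP^n$ be a hypersurface of degree $d\ge 3$, and let $u\colon Z(X)\to\C$ be locally constant. Then there are a linear vector field $\xi$ and a constant $c$ such that $\tr\xi=0$, $\xi(f)=0$, and $\xi$ has eigenvalue $u(z)+c$ at each $z\in Z(X)$.
\end{thm}

We begin with two lemmas on arbitrary pure Hodge modules. The argument for the first is that of \cite[\S25]{MP1}.

\begin{lem}\label{l-vanishing}
Let $M$ underlie a polarisable pure Hodge module on $\PP$. Then $\omega\otimes F_qM(\ell)$ is acyclic for all $q$ and all $\ell>0$.

Consequently, if $n\ge2$ and $X$ is a reduced hypersurface of degree $d$, then
$$
H^1(I_q(t))=0\quad\text{for } q\ge0 \text{ and } t>(q+1)d-n-1.
$$
\end{lem}
\begin{proof}
It suffices to treat $\omega\otimes\gr^F_qM(\ell)$. We use induction on $q$, the case $q\ll 0$ being trivial. Fix $\ell>0$ and let
$$
G=(K_q(M)/K_{q-1}(M))\otimes\cO(\ell).
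$$
Its term in degree $-a$ is $\Omega^{n-a}\otimes\gr^F_{q-a}M(\ell)$. For $a\ge1$ this term is acyclic, by induction and Lemma \ref{l-koszul}. Hence the quotient complex $G/G^0$ has no hypercohomology in degrees $\ge 0$. So for $i>0$ we get $H^i(G^0)=\HH^i(G)$, which vanishes by \ref{ss-hm}(1).

For the last claim, $I_q(t)\simeq\omega\otimes F_qW(\ell)$ with $\ell=t+n+1-(q+1)d>0$. Now use \eqref{e-W} and $H^1(\omega(\ell))=0$.
\end{proof}

\begin{lem}\label{l-closed}
Let $M$ underlie a polarisable pure Hodge module on $\PP$, and let
$$
\eta\in H^0(\Omega^{n-1}\otimes F_qM).
$$
Then there is $\zeta\in H^0(\tO^n\otimes F_qM)$ such that $\nabla(\eta+\iota_E\zeta)=0$.
\end{lem}
\begin{proof}
\emph{Step 1.}
We first set up a filtered de Rham complex on the cone. The Leibniz rule makes $\tO^\bullet\otimes M$ a complex, on which $\nabla\iota_E+\iota_E\nabla=0$. Consider its subcomplex
$$
C=\big[\,\dots\to\tO^{n-1}\otimes F_{q-1}M\to\tO^{n}\otimes F_qM\to\tO^{n+1}\otimes F_{q+1}M\,\big],
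$$
with the last term in degree $0$. Write $K_q=K_q(M)$, and let $\rho=(-1)^{j-1}\iota_E$ on $j$-forms, so that $\rho$ commutes with $\nabla$. By \eqref{e-euler}, $\rho\colon C\to K_{q+1}$ is surjective, and its kernel in degree $-a$ is
$$
\Omega^{n+1-a}\otimes F_{q+1-a}M=K_q^{1-a}.
$$
So we have an exact sequence
$$
\HH^{-1}(K_{q+1})\overset{\delta}{\longrightarrow}\HH^1(K_q)\longrightarrow\HH^0(C)\overset{\rho}{\longrightarrow}\HH^0(K_{q+1}).
$$

\medskip

\emph{Step 2.}
Next we show that the last map is injective. Over $\{x_i\ne0\}$, the map of complexes $\rho$ has the section $\beta\mapsto\beta\wedge \nabla\log x_i$. On an overlap, two such sections differ by the wedge product with $\nabla\log(x_i/x_j)$. These closed forms are a \v Cech cocycle representing $c_1(\cO(1))$. Hence $\delta$ is cup product with $c_1(\cO(1))$, up to a non-zero constant. By \ref{ss-hm}(2), $\delta$ is surjective, so $\rho$ is injective on $\HH^0(C)$.

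\medskip

\emph{Step 3.}
Finally we find $\zeta$. In degree $0$, $\iota_E$ is an isomorphism $C^0\to K_{q+1}^0$. So there is $\sigma\in H^0(C^0)$ with $\iota_E\sigma=\nabla\eta$. Since $\eta$ is a global section of $K_{q+1}^{-1}$, the class of $\nabla\eta$ in $\HH^0(K_{q+1})$ is zero. By Step 2, the class of $\sigma$ in $\HH^0(C)$ is zero. Consider the exact sequence
$$
\HH^{-1}(C/C^0)\to H^0(C^0)\to\HH^0(C).
$$
By \eqref{e-sum} and Lemma \ref{l-vanishing}, $C^{-a}$ is acyclic for all $a\ge 1$. Hence $\HH^{-1}(C/C^0)$ is a quotient of $H^0(C^{-1})$, and the first map is induced by $\nabla$. Therefore $\sigma=\nabla\zeta$ for some $\zeta\in H^0(\tO^n\otimes F_qM)$, and
$$
\nabla\eta=\iota_E\nabla\zeta=-\nabla\iota_E\zeta. \qedhere
$$
\end{proof}

\subsection{Hypersurfaces of Calabi--Yau type}\label{ss-cy}
Let $X=\{f=0\}$ be reduced of degree $d\ge3$, with $n\ge 3$ and $n+1=(k+1)d$. Put $I=I_k$, and let $Z$ be the subscheme defined by $I$. Its support is $Z(X)$, by \ref{ss-hi}(1). The form
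$$
\widetilde\theta=\frac{dx_0\wedge\dots\wedge dx_n}{f^{k+1}}
$$
is invariant under scaling, and $\theta=\iota_E\widetilde\theta$ generates the trivial line bundle $\omega((k+1)X)$. For a linear vector field $\xi=\sum\ell_i\,\partial/\partial x_i$ we have the following.

\begin{enumerate}
\item The global sections of $\tO^n\otimes F_kW$ are the forms $\iota_\xi\widetilde\theta$ with all $\ell_i\in H^0(I(1))$.

\item The form $\iota_{\bar\xi}\theta=-\iota_E\iota_\xi\widetilde\theta$ is a section of $\Omega^{n-1}\otimes F_kW$ if and only if $\bar\xi\in H^0(T_\PP\otimes I)$.

\item As $\xi$ commutes with $E$, Cartan's formula gives
$$
\nabla\iota_{\bar\xi}\theta=\Big(\tr\xi-(k+1)\frac{\xi(f)}{f}\Big)\theta.
$$
\end{enumerate}

\begin{prop}\label{p-field-cy}
In the setting of \ref{ss-cy}, let $Z_1,\dots,Z_m$ be the connected components of the scheme $Z$, and let $u_1,\dots,u_m\in \C$. Then there are a linear vector field $\xi$ and a constant $c$ such that $\tr\xi=0$, $\xi(f)=0$, and $\xi$ has eigenvalue $u_j+c$ along the subscheme $Z_j$ for each $j$.
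\end{prop}
\begin{proof}
\emph{Step 1.}
We start with a vector field that has the required eigenvalues but need not preserve $X$. Let $u\in H^0(\cO_Z)$ be equal to $u_j$ on $Z_j$. Lemma \ref{l-vanishing} gives $H^1(I(1))=0$. So there are linear forms $\ell_i$ with $\ell_i|_Z=ux_i|_Z$. Then $\xi_1=\sum\ell_i\,\partial/\partial x_i$ has eigenvalue $u_j$ along $Z_j$. By \ref{ss-fields} and \ref{ss-cy}(2),
$$
\iota_{\bar\xi_1}\theta\in H^0(\Omega^{n-1}\otimes F_kW).
$$

\medskip

\emph{Step 2.}
Now we correct $\xi_1$ without changing its eigenvalues along $Z$. Let $\eta$ be the image of $\iota_{\bar\xi_1}\theta$ in $H^0(\Omega^{n-1}\otimes F_kM_X)$, and let $\zeta\in H^0(\tO^n\otimes F_kM_X)$ be given by Lemma \ref{l-closed}. Since $H^1(\tO^n)=0$, the sequence \eqref{e-W} shows that $\zeta$ lifts to $H^0(\tO^n\otimes F_kW)$. By \ref{ss-cy}(1), the lift is $\iota_{\xi_2}\widetilde\theta$, where the coefficients of $\xi_2$ vanish on $Z$.

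Put $\xi_3=\xi_1-\xi_2$. It has eigenvalue $u_j$ along $Z_j$, and $\iota_{\bar\xi_3}\theta$ maps to the closed form $\eta+\iota_E\zeta$. Thus $\nabla\iota_{\bar\xi_3}\theta$ vanishes in $\omega\otimes M_X$, that is, it is a global section of $\omega$. So it is zero, and \ref{ss-cy}(3) gives
$$
\xi_3(f)=\frac{\tr\xi_3}{k+1}\,f=\frac{d\,\tr\xi_3}{n+1}\,f.
$$
We take $c=-\tr\xi_3/(n+1)$ and $\xi=\xi_3+cE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-field}]
Choose $r\ge 2$ such that $d$ divides $n+1+r$, and form $X'$ as in Lemma \ref{l-add}. Then $X'$ is as in \ref{ss-cy}, and $Z(X')=Z(X)$. Apply Proposition \ref{p-field-cy} to $X'$, and then Lemma \ref{l-add}(2).
\end{proof}

The next result uses the scheme-theoretic form of Proposition \ref{p-field-cy}.

\begin{prop}\label{p-liminal}
Let $X\subset\PP^n$ be a hypersurface of degree $d\ge3$. If $Z(X)$ is not connected, then $\me(X)=(n+1)/d$.
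\end{prop}
\begin{proof}
By Lemma \ref{l-add}(1) we may assume that we are in the setting of \ref{ss-cy}. As $Z(X)\neq\emptyset$, we have $\me(X)\le k+1$. By \ref{ss-hi}(1), it remains to prove that $J_k=\cO$.

\medskip

\emph{Step 1.}
We produce an action of $\Gm$ on $U=\PP\setminus X$. Apply Proposition \ref{p-field-cy} with $u_1=0$ and $u_j=1$ for $j\ge 2$. Then apply Lemma \ref{l-weights} with a $\Q$-linear map $\phi\colon\C\to\Q$ such that $\phi(1)\ne0$. Rescaling $\phi$, we may assume that the weights $w_i$ are integers. The field
$$
\tau=\sum w_ix_i\,\partial/\partial x_i
$$
has trace zero and annihilates $f$. By Lemma \ref{l-weights}(2), it has eigenvalue $\phi(u_j+c)$ along the subscheme $Z_j$. Hence $\bar\tau\in H^0(T_\PP\otimes I)$. Moreover $\bar\tau\ne0$, because two of these eigenvalues differ. The action of $\Gm$ generated by $\tau$ preserves $U$ and $\theta$. By \ref{ss-cy}(2)(3),
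$$
\eta:=\iota_{\bar\tau}\theta
$$
is a non-zero closed section of $\Omega^{n-1}\otimes F_k\cO(*X)$.

\medskip

\emph{Step 2.}
We check that $\eta$ defines a non-zero class in $F^{n-k-1}H^{n-1}(U,\C)$. Write $K_q=K_q(\cO(*X))$. By \ref{ss-hi}(2) and Lemma \ref{l-koszul}, all terms of $K_q$ are acyclic. So by \ref{ss-hi}(3),
\begin{equation}\label{e-global}
F^{n-q}H^{n+i}(U,\C)=H^i\big(\Gamma(\PP,K_q)\big).
\end{equation}
The form $\eta$ is a non-zero cocycle of degree $-1$ in $\Gamma(\PP,K_{k+1})$. The term of degree $-2$ is contained in $H^0(\Omega^{n-2}(kd))$. This space is zero by Bott's formula, since $n-2\ge1$ and $kd=n+1-d\le n-2$. Therefore $[\eta]\ne0$.

\medskip

\emph{Step 3.}
We conclude by strictness. Let $\mu\colon\Gm\times U\to U$ be the action, and let $t$ be the coordinate on $\Gm$. Composing $\mu^*$ with a K\"unneth projection gives a morphism of mixed Hodge structures
$$
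\pi\colon H^n(U)\to H^1(\Gm)\otimes H^{n-1}(U).
$$
Since $\theta$ is invariant, $\mu^*\theta=\theta+\frac{dt}{t}\wedge\eta$. So $\pi[\theta]=[dt/t]\otimes[\eta]$, and by Step 2 this is a non-zero element of $F^{n-k}$. As $\pi$ is strict for the Hodge filtration, $F^{n-k}H^n(U,\C)\neq0$. By \eqref{e-global}, this space is a quotient of
$$
H^0(\omega\otimes F_k\cO(*X))\simeq H^0(J_k).
$$
An ideal sheaf on $\PP$ with a non-zero global section is trivial, so $J_k=\cO$.
\end{proof}

\section{\bf The components of the locus}

Throughout this section $X=\{f=0\}\subset\PP^n$ is a hypersurface of degree $d\ge3$. We first study weight systems with values in $\Q$ and in $\Q^2$, and then prove the results of the introduction.

\subsection{The ends of a torus action}
Part (2) of the next lemma is the observation behind \cite[Theorem A]{Pa}.

\begin{lem}\label{l-ends}
Fix a weight system for $f$ with values in $\Q$, and let $w>0$ be its largest weight. Let $m$ be the number of coordinates of weight $w$, and let $r$ be the number of coordinates of weight $-(d-1)w$. Then:
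\begin{enumerate}
\item $P_+\cap\Sing X$ is cut out in $P_+\simeq\PP^{m-1}$ by $r$ forms;
\item $P_+\cap\Sing X\subseteq Z(X)$;
\item if $\me(X)\ge (n+1)/d$, then $P_+\cap\Sing X\neq\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Each monomial of $\partial f/\partial x_i$ has weight $-w_i$, and a monomial of degree $d-1$ that does not vanish on $P_+$ has weight $(d-1)w$. So $\partial f/\partial x_i$ vanishes on $P_+$ unless $w_i=-(d-1)w$.

(2) Let $p\in P_+\cap\Sing X$. After a linear change of the coordinates of weight $w$, we may assume $w_0=w$ and $p=(1:0:\dots:0)$. Give $x_i$ the weight $a_i=w-w_i\ge0$. Then each monomial of $f(1,x_1,\dots,x_n)$ has weight $dw$, and $\sum a_i=(n+1)w$. By \ref{ss-me}(3), $\me_p(X)\le(n+1)/d$.

(3) By (1) we may assume $r\ge 1$. Call the coordinates of weight $w$ $t_1,\dots,t_m$, and those of weight $-(d-1)w$ $v_1,\dots,v_r$. A monomial of $f$ divisible by $v_j$ is $v_j$ times a monomial of degree $d-1$ in the $t_i$. So $X$ has multiplicity $\ge d-1\ge2$ at the point $p$ whose only non-zero coordinate is $v_1$.

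Now give weight $0$ to the $v_j$, weight $1/(d-1)$ to the $t_i$, and weight $1/d$ to the other coordinates. Every monomial of $f$ has weight $\ge 1$. So by \ref{ss-me}(3),
$$
\frac{n+1}{d}\le\me_p(X)\le\frac{m}{d-1}+\frac{n+1-m-r}{d}.
$$
This says that $m\ge(d-1)r$. Thus $m-1\ge r$, and $r$ forms on $\PP^{m-1}$ have a common zero.
\end{proof}

\begin{lem}\label{l-converse}
If $f$ has a weight system with values in $\Q$ such that $Z(X)\subseteq P_+\cup P_-$, then $\me(X)\ge (n+1)/d$.
\end{lem}
\begin{proof}
Suppose that $\alpha=\me_p(X)<(n+1)/d$ for some $p$. Changing the sign of the weights if necessary, we may assume $p\in P_+$. Use the coordinates and the weights $a_i\ge0$ of the proof of Lemma \ref{l-ends}(2), and put $h=f(1,x_1,\dots,x_n)$. The chart $\{x_0\neq0\}$ does not meet $P_-$. On this chart, $P_+$ is defined by the $x_i$ with $a_i>0$.

Let $L$ be the generalised eigenspace of $s$, for the eigenvalue $-\alpha$, in
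$$
(s+1)\cdot\big(\cD[s]h^s/\cD[s]h^{s+1}\big).
$$
It is a non-zero direct summand, generated by the component $e$ of $(s+1)h^s$. It is supported where $\me_x(h)\le\alpha$, hence on $P_+$. So there is $b$ with $x_i^be=0$ whenever $a_i>0$. Write $\partial_i=\partial/\partial x_i$. The operators $\partial_ix_i$ commute with each other, and
$$
\partial_i^bx_i^b=(\partial_ix_i)(\partial_ix_i+1)\cdots(\partial_ix_i+b-1).
$$
It follows that $e$ is annihilated by a non-zero polynomial in $\Theta=\sum a_i\partial_ix_i$ whose roots are all $\le0$.

On the other hand, $h$ is homogeneous of weight $dw$, so
$$
\Theta e=w(ds+n+1)e.
$$
As $\Theta$ commutes with $s$, $e$ is a generalised eigenvector of $\Theta$ with eigenvalue $w(n+1-d\alpha)>0$. This is a contradiction.
\end{proof}

\subsection{Two-dimensional tori}
The exceptional cubics are forced by the shape of the weight polygon.

\begin{lem}\label{l-rank-two}
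Assume that $f$ has a weight system with values in $\Q^2$ such that
\begin{itemize}
\item the weights do not lie on a line, and
\item every point of $Z(X)$ is fixed.
\end{itemize}
Then $d=3$ and $f=x_0x_1x_2+g(x_3,\dots,x_n)$, after reordering and rescaling the coordinates.
\end{lem}
\begin{proof}
\emph{Step 1.}
We attach a distant weight to each edge of the weight polygon. Let $\Pi\subset\mathbb R^2$ be the convex hull of the weights. Their average is $0$, so $0$ is an interior point of $\Pi$. For each edge $e$, let $\lambda_e$ be the linear form equal to $1$ on $e$. Then $\Pi$ is defined by the inequalities $\lambda_e\le1$.

The numbers $\lambda_e(w_i)$ form a weight system with values in $\Q$ and largest weight $1$. Let $P_e$ be its subspace $P_+$. Since $e$ contains at least two weights, $P_e$ contains points that are not fixed. These points are not in $Z(X)$, so by Lemma \ref{l-ends}(2) they are not in $\Sing X$. By Lemma \ref{l-ends}(1), some weight $v$ satisfies $\lambda_e(v)=1-d$.

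\medskip

\emph{Step 2.}
We deduce that $d=3$ and that $\Pi$ is a triangle. As $\Pi$ is bounded, $0$ lies in the convex hull of the $\lambda_e$. By Carath\'eodory's theorem there are $s\le3$ distinct edges, with forms $\lambda_0,\dots,\lambda_{s-1}$, and numbers $c_j>0$ such that
$$
\sum c_j=1,\qquad \sum c_j\lambda_j=0.
$$
Pick weights $v_j$ with $\lambda_j(v_j)=1-d$. Evaluating at $v_j$ gives
$$
0=\sum_i c_i\lambda_i(v_j)\le c_j(1-d)+(1-c_j)=1-dc_j.
$$
Summing over $j$ gives $d\le s$. Hence $d=s=3$ and all these inequalities are equalities. So $c_j=1/3$, and $\lambda_i(v_j)=1$ for $i\ne j$.

Thus $v_0,v_1,v_2$ are the vertices of the triangle $\{\lambda_0,\lambda_1,\lambda_2\le1\}$. This triangle contains $\Pi$, so it equals $\Pi$. Note that $v_0+v_1+v_2=0$, and that $v_j$ is the only point of $\Pi$ with $\lambda_j=-2$.

\medskip

\emph{Step 3.}
We count the coordinates whose weights lie on the boundary of $\Pi$. Let $r_j$ be the number of coordinates of weight $v_j$, and let $Q_j\simeq\PP^{r_j-1}$ be the corresponding space of fixed points. Since $\lambda_j(-2v_j)=4$, no coordinate has weight $-2v_j$. So all partial derivatives of $f$ vanish on $Q_j$, that is, $Q_j\subseteq\Sing X$.

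Let $\{i,j,l\}=\{0,1,2\}$. Let $P_l\simeq\PP^{m_l-1}$ be the space attached in Step 1 to the edge $\{\lambda_l=1\}$. It contains $Q_i$ and $Q_j$, so $m_l\ge r_i+r_j$. By Lemma \ref{l-ends}, the set $\Sigma_l=P_l\cap\Sing X$ is cut out by $r_l$ forms and consists of fixed points. Therefore $Q_i$ and $Q_j$ are connected components of $\Sigma_l$. Comparing the codimension of $Q_i$ with the number of equations gives
$$
r_j\le m_l-r_i\le r_l.
$$
By symmetry, $r_0=r_1=r_2=:r$ and $m_l=2r$. Then $\Sigma_l=Q_i\sqcup Q_j$ is the support of a complete intersection of dimension $r-1$ in $\PP^{2r-1}$. Complete intersections of positive dimension are connected, so $r=1$.

\medskip

\emph{Step 4.}
We read off the equation. Let $x_j$ be the coordinate of weight $v_j$, for $j=0,1,2$. By Step 3, $x_i$ and $x_j$ are the only coordinates whose weights satisfy $\lambda_l=1$. Since $\lambda_l(v_l)=-2$, a monomial of $f$ divisible by $x_l$ is $x_l$ times a quadratic monomial in $x_i,x_j$. Having weight zero, it equals $x_0x_1x_2$. This monomial does occur in $f$, because $P_l\not\subseteq\Sing X$ by Step 1.
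\end{proof}

\begin{lem}\label{l-cubic}
Let $f=x_0x_1x_2+g(x_3,\dots,x_n)$ be a cubic form, and let $p_0,p_1,p_2$ be the first three coordinate points. Then either $Z(X)$ is connected, or $Z(X)=\{p_0,p_1,p_2\}$.
\end{lem}
\begin{proof}
Lemma \ref{l-ends}, applied to the weights $(2,-1,-1,0,\dots,0)$, shows that $p_0\in Z(X)$. Likewise $p_1,p_2\in Z(X)$.

Write points of $\A^{n+1}$ as $(x,y)$ with $x\in\A^3$. Such a point is critical for $f$ exactly when $x$ lies on a coordinate axis and $y$ is critical for $g$. By \ref{ss-me}, the minimal exponent of $f$ there is $1+\me_y(g)$ if $g\neq0$, and $1$ if $g=0$. In both cases it does not depend on $x$.

So if a point $(x:y)\in Z(X)$ has $y\ne0$, then $Z(X)$ contains the three lines joining $(0:y)$ to $p_0,p_1,p_2$, and one of these lines passes through $(x:y)$. The points of $Z(X)$ with $y=0$ are $p_0,p_1,p_2$. Hence $Z(X)$ is connected as soon as it contains a point with $y\neq0$.
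\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t-main}]
Part (2) is Proposition \ref{p-liminal}.

(1) Suppose that $Z(X)$ has at least three connected components. Choose a locally constant function $u$ that takes the values $0$, $1$ and $\sqrt{-1}$, and let $\xi$ and $c$ be given by Theorem \ref{t-field}. Apply Lemma \ref{l-weights} with a $\Q$-linear map $\phi\colon\C\to\Q^2$ sending $1,\sqrt{-1}$ to a basis. Then every $z\in Z(X)$ is fixed, and its non-zero coordinates have weight $\phi(u(z)+c)$. In particular the weights include
$$
\phi(c),\qquad \phi(c)+\phi(1),\qquad \phi(c)+\phi(\sqrt{-1}),
$$
which do not lie on a line. By Lemma \ref{l-rank-two}, $f$ is a cubic of the stated form. For any cubic of this form with $Z(X)$ disconnected, $Z(X)$ consists of three points, by Lemma \ref{l-cubic}.

(3) For these cubics, take the weights $(2,-1,-1,0,\dots,0)$. Then $P_+=\{p_0\}$ and $P_-\cap\Sing X=\{p_1,p_2\}$.

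Otherwise $Z(X)$ has two components. Let $u$ take the values $0$ and $1$ on them. Apply Theorem \ref{t-field}, and then Lemma \ref{l-weights} with $\phi\colon\C\to\Q$ such that $\phi(1)=1$. We get a weight system for which each component lies in a single linear space of fixed points. Changing the sign of the weights if necessary, we may assume $\max w_i\ge-\min w_i$.

By part (2), Lemma \ref{l-ends}(2)(3) applies to the weights $w_i$ and to the weights $-w_i$. So both $P_+\cap\Sing X$ and $P_-\cap\Sing X$ are non-empty and contained in $Z(X)$. Hence one component lies in $P_+$, the other lies in $P_-$, and
$$
Z(X)=(P_+\cap\Sing X)\sqcup(P_-\cap\Sing X).
$$
No weight equals $-(d-1)\max w_i$, since this number is less than $\min w_i$. So $P_+\subseteq\Sing X$ by Lemma \ref{l-ends}(1).

For the converse, assume $Z(X)\subseteq P_+\cup P_-$. By Lemma \ref{l-converse}, $\me(X)\ge(n+1)/d$. Then Lemma \ref{l-ends} shows that $Z(X)$ meets both of the disjoint subspaces $P_+$ and $P_-$, so it is not connected.
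\end{proof}

\begin{proof}[Proof of Theorem \ref{t-connected}]
Parts (2) and (3) follow from Theorem \ref{t-main}(2) and (3), respectively.

For (1), the set is empty if $j\le 0$, so assume $j\ge1$. Choose $r\ge2$ and $k\ge0$ with $j+r=(k+1)d$, and let $X'\subset\PP^{n+r}$ be as in Lemma \ref{l-add}. By that lemma and \ref{ss-hi}(1), our set is the support of the subscheme $T$ defined by the ideal $I_k$ of $X'$. Since
$$
(k+1)d-(n+r)-1=j-n-1<0,
$$
Lemma \ref{l-vanishing} gives $H^1(I_k)=0$. So $\C\to H^0(\cO_T)$ is surjective, and $T$ is connected.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-k-rational}]
The non-$k$-rational locus is $\{x\mid\me_x(X)\le k+1\}$. By Theorem \ref{t-connected}(1) with $j=(k+1)d$, it is connected if $(k+1)d\le n$. So $(k+1)d=n+1$ and the locus is $Z(X)$. Now apply Theorem \ref{t-main}. The action of $\Gm$ on $X$ is non-trivial: otherwise $X$ would lie in the fixed locus of the weight system, a disjoint union of proper linear subspaces, which is impossible for a reduced hypersurface of degree $d\ge 3$.
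\end{proof}

\begin{proof}[Proof of Corollary \ref{c-isolated}]
The set $Z(X)$ is finite, so its connected components are its points. Apply Theorem \ref{t-main}(1)(2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} F. Ambro, \emph{An injectivity theorem}, Compos. Math. \textbf{150} (2014).

\bibitem{CDM} Q. Chen, B. Dirks, M. Musta\c t\u a, \emph{The minimal exponent of cones over smooth complete intersection projective varieties}, Rev. Roumaine Math. Pures Appl. \textbf{70} (2025).

\bibitem{Di} A. Dimca, \emph{Syzygies of Jacobian ideals and defects of linear systems}, Bull. Math. Soc. Sci. Math. Roumanie \textbf{56} (2013).

\bibitem{FL} R. Friedman, R. Laza, \emph{Higher Du Bois and higher rational singularities}, with an appendix by M. Saito, Duke Math. J. \textbf{173} (2024).

\bibitem{Gr} P. Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. \textbf{90} (1969).

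\bibitem{JKSY} S.-J. Jung, I.-K. Kim, M. Saito, Y. Yoon, \emph{Higher Du Bois singularities of hypersurfaces}, Proc. Lond. Math. Soc. \textbf{125} (2022).

\bibitem{K+} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem{Ko} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. \textbf{200} (2013).

\bibitem{KK} J. Koll\'ar, S. Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{La} R. Laza, \emph{The moduli space of cubic fourfolds}, J. Algebraic Geom. \textbf{18} (2009).

\bibitem{MOPW} M. Musta\c t\u a, S. Olano, M. Popa, J. Witaszek, \emph{The Du Bois complex of a hypersurface and the minimal exponent}, Duke Math. J. \textbf{172} (2023).

\bibitem{MP1} M. Musta\c t\u a, M. Popa, \emph{Hodge ideals}, Mem. Amer. Math. Soc. \textbf{262} (2019); arXiv:1605.08088.

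\bibitem{MP2} M. Musta\c t\u a, M. Popa, \emph{Hodge ideals for $\Q$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma \textbf{8} (2020).

\bibitem{MP3} M. Musta\c t\u a, M. Popa, \emph{On $k$-rational and $k$-Du Bois local complete intersections}, Algebr. Geom. \textbf{12} (2025).

\bibitem{Ol} S. Olano, \emph{Weighted Hodge ideals of reduced divisors}, Forum Math. Sigma \textbf{11} (2023); arXiv:2208.03271.

\bibitem{Pa} S. G. Park, \emph{The GIT stability and Hodge structures of hypersurfaces via minimal exponent}, arXiv:2510.14352.

\bibitem{Sa1} M. Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988).

\bibitem{Sa2} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).

\bibitem{Sa3} M. Saito, \emph{On $b$-function, spectrum and rational singularity}, Math. Ann. \textbf{295} (1993).

\bibitem{Sa4} M. Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France \textbf{122} (1994).

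\bibitem{SY} C. Schnell, R. Yang, \emph{Higher multiplier ideals}, arXiv:2309.16763.

\bibitem{Sh} V. V. Shokurov, \emph{Three-dimensional log flips}, Russian Acad. Sci. Izv. Math. \textbf{40} (1993).

\end{thebibliography}

\end{document}
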